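\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\tSym}{\widetilde{\Sym}}
\newcommand{\tAlt}{\widetilde{\Alt}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Cen}{\operatorname{C}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\mm}{\boldsymbol{\mu}}
\newcommand{\sn}[1]{\|#1\|_{\mathrm{s}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Perfect isometries and values on $p$-singular elements}
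\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brunat and Gramain constructed perfect isometries between $p$-blocks of equal
weight for the alternating groups, the double covers of the symmetric and
alternating groups (including the crossover isometries), the groups
$G(d,1,n)$ and the Weyl groups of types $B$ and $D$. We give a short proof that
all these isometries are perfect, and recover their isometries with wreath
products as well. The proof rests on one criterion: a signed bijection of
irreducible characters is perfect if and only if, for every class function in
the block, it preserves the largest $p$-adic absolute value taken on a
$p$-singular element. No generalized block theory is needed, and no
Murnaghan--Nakayama rule for a subgroup of index two.
\end{abstract}

\maketitle

\section{Introduction}

A perfect isometry, in the sense of M.~Brou\'e \cite{Broue}, is a bijection
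with signs between the irreducible characters of two $p$-blocks which respects
their $p$-adic arithmetic. M.~Enguehard \cite{Enguehard} found such an isometry
between any two $p$-blocks of symmetric groups of equal weight. J.~Chuang and
R.~Rouquier \cite{CR} later showed that these blocks are derived equivalent.

O.~Brunat and J.-B.~Gramain \cite{BG} extended Enguehard's theorem to several
other families. The central case is that of the double covers $\tSym_n$ and
$\tAlt_n$, for odd $p$. Two spin blocks of equal positive weight are perfectly
isometric if they have equal signs and the groups are of the same kind, or if
they have opposite signs and the groups are of different kinds. This is the
character version of a conjecture of R.~Kessar and M.~Schaps \cite{KS}. They
also treated alternating groups at all primes, the groups $G(d,1,n)$ with
$p\nmid d$, the Weyl groups of types $B$ and $D$ with $p$ odd, and certain
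wreath products.

Their proof develops a modular theory relative to an arbitrary union of
conjugacy classes, together with a notion of MN-structure. It then establishes
Murnaghan--Nakayama rules for $\Alt_n$, $\tAlt_n$ and the other subgroups of
index two, which requires coherent labels for all split classes and associate
characters. The same method is used in \cite{Livesey}. The conjecture of Kessar
and Schaps on derived equivalences has since been proved in \cite{BK} and
\cite{ELV}, by odd $\mathfrak{sl}_2$-categorification. We do not use that
work.

Here we prove the theorem of Brunat and Gramain, for the same explicit
isometries, by computing one number. For a class function $f$, let $\sn{f}$ be
the largest $p$-adic absolute value of $f$ on a $p$-singular element. A signed
bijection is perfect exactly when it preserves $\sn{\cdot}$. When $p$ is odd,
$\sn{f}$ is the maximum of two terms, coming from the sums and from the
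differences of associate characters. The first term is handled by induction,
using the classical rule of Murnaghan--Nakayama or of Morris. For $\Alt_n$,
$\tSym_n$ and $\tAlt_n$, each difference is supported on a single cycle type,
and the second term is read off from the formulas of Frobenius and Schur. In
particular the labels of associate characters never matter for these groups,
and the crossover case needs no separate argument.

Some of these ideas have earlier sources. The induction by removal of cycles of
length divisible by $p$ is Enguehard's. Our criterion combines Brou\'e's
description of perfect isometries by integer-valued class functions
\cite[Proposition 4.1]{Broue} with a form of M.~Kiyota's observation that, once
the separation condition holds, integrality need only be tested on $p$-singular
elements (see \cite[Proposition 2.2]{Sambale}). We prove it from scratch. That
a pair of associate spin characters of $\tSym_n$ may be interchanged was shown
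afterwards in \cite[Theorem 4.4]{BGspin}, with the help of the theorem of
\cite{BG}. What we add is the formulation by a seminorm and the use of the
above splitting to prove the theorem itself. We use no result of \cite{BG}.
The character formulas and the combinatorics that we quote are classical, and
are also inputs of \cite{BG}.

Section~\ref{sec:gen} contains the criterion (Theorem~\ref{th:crit}).
Section~\ref{sec:alt} treats the alternating groups (Theorem~\ref{th:alt}).
Section~\ref{sec:spin} treats the double covers (Theorem~\ref{th:spin}), and
depends only on \S\S\ref{sub:not}--\ref{sub:crit}. Section~\ref{sec:other}
deals with $G(d,1,n)$, with types $B$ and $D$, and with the remaining wreath
products. Results of \cite{BG} are numbered as in the arXiv version.

\section{Generalities}\label{sec:gen}

\subsection{Notation}\label{sub:not}
Fix a prime $p$. The words block, regular and singular refer to $p$. Fix an
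extension $|\cdot|_p$ of the $p$-adic absolute value to $\C$, and put
$\R=\{a\in\C : |a|_p\le 1\}$. For a complex function $f$ on a finite set, let
$\|f\|=\max_x|f(x)|_p$. An empty maximum is $0$.

Let $f$ be a class function on a finite group $G$. If $C$ is a union of
classes, then $\res_C f$ is equal to $f$ on $C$ and to $0$ elsewhere. We write
$f^0=\res_C f$ when $C$ is the set of regular elements, and we put
\[
\sn{f}=\|f-f^0\|=\max\{\,|f(x)|_p : x\in G\text{ singular}\,\}.
\]
Let $B$ be a union of blocks of $G$, and let $f_B$ be the orthogonal projection
of $f$ on $\C\Irr(B)$. We need two standard facts
\cite[Chapters 2 and 3]{Navarro}.
\begin{itemize}
\item[(F1)] We have $\|f_B\|\le\|f\|$ and $(f_B)^0=(f^0)_B$.
\item[(F2)] If $f\in\C\Irr(B)$ and $\|f^0\|\le1$, then $f^0=g^0$ for some
$g\in\R\Irr(B)$.
\end{itemize}
In (F1), the inequality holds because $f_B(x)=f(xe_B)$, where the block
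idempotent $e_B$ lies in $\R G$, and the equality is block orthogonality. For
(F2), write $f^0=\sum_\varphi\langle f^0,\Phi_\varphi\rangle\varphi$, where
$\varphi$ runs over the irreducible Brauer characters and $\Phi_\varphi$ is the
corresponding projective character. The coefficients lie in $\R$, since
$\Phi_\varphi(x)\in|\Cen_G(x)|\R$ \cite[2.21]{Navarro}. Each $\varphi$ is an
integral combination of the $\chi^0$, $\chi\in\Irr(G)$ \cite[2.16]{Navarro}.
Now project on $B$.

Finally, suppose that $p$ is odd and that $\tau$ is a linear involution on a
space of class functions which preserves $\sn{\cdot}$. If $f=f_++f_-$ with
$\tau f_\pm=\pm f_\pm$, then $f_\pm=(f\pm\tau f)/2$. The ultrametric inequality
therefore gives
\begin{equation}\label{eq:split}
\sn{f}=\max(\sn{f_+},\sn{f_-}).
\end{equation}

\subsection{Brou\'e isometries}\label{sub:crit}
Let $B$ and $B'$ be unions of blocks of $G$ and $G'$. A \emph{signed bijection}
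is a linear map $I:\C\Irr(B)\to\C\Irr(B')$ which sends $\Irr(B)$ bijectively to
$\Irr(B')$ up to signs. Put
\[
\widehat I(x,y)=\sum_{\chi\in\Irr(B)}\overline{\chi(x)}\,I\chi(y)
\qquad(x\in G,\ y\in G').
\]
The map $I$ is \emph{perfect}, or a \emph{Brou\'e isometry}, if for all $x$
and $y$:
\begin{itemize}
\item[(P1)] $\widehat I(x,y)\in|\Cen_G(x)|\R\cap|\Cen_{G'}(y)|\R$;
\item[(P2)] $\widehat I(x,y)=0$ if exactly one of $x$, $y$ is regular.
\end{itemize}
Since $\widehat{I^{-1}}(y,x)=\widehat I(x^{-1},y^{-1})$, this notion is
symmetric in $I$ and $I^{-1}$.

\begin{lemma}\label{lem:reg}
Let $I$ be a signed bijection. Let $C\subseteq G$ and $C'\subseteq G'$ be
unions of classes such that $\res_C$ and $\res_{C'}$ preserve $\C\Irr(B)$ and
$\C\Irr(B')$. Suppose that $f\in\C\Irr(B)$ vanishes outside $C$ if and only if
$If$ vanishes outside $C'$. Then $I\circ\res_C=\res_{C'}\circ I$. If $C$ and
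$C'$ are the sets of regular elements, then moreover $\|(If)^0\|=\|f^0\|$ for
all $f\in\C\Irr(B)$.
\end{lemma}

\begin{proof}
The map $\res_C$ is the orthogonal projection on the subspace of functions
vanishing outside $C$, and $I$ is unitary. This proves the first claim. For the
second, let $\|f^0\|\le1$ and take $g$ as in (F2). Then
$(If)^0=I(f^0)=I(g^0)=(Ig)^0$, and $Ig\in\R\Irr(B')$ has values in $\R$.
Scaling $f$, we get $\|(If)^0\|\le\|f^0\|$ for every $f$. The same holds for
$I^{-1}$.
\end{proof}

\begin{theorem}\label{th:crit}
A signed bijection $I$ is perfect if and only if $\sn{If}=\sn{f}$ for all
$f\in\C\Irr(B)$. In that case $\|If\|=\|f\|$ for all $f\in\C\Irr(B)$.
\end{theorem}

\begin{proof}
Suppose that $I$ preserves $\sn{\cdot}$. By (F1), Lemma~\ref{lem:reg} applies
to the sets of regular elements. So $I$ commutes with $f\mapsto f^0$ and
preserves $\|f\|=\max(\|f^0\|,\sn{f})$. Let $x\in G$, and let $u$ be the
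projection on $\C\Irr(B)$ of the indicator function of the class of $x$. Then
\[
u=\frac1{|\Cen_G(x)|}\sum_{\chi\in\Irr(B)}\overline{\chi(x)}\,\chi,
\qquad\text{so that}\qquad
Iu(y)=\frac{\widehat I(x,y)}{|\Cen_G(x)|}.
\]
By (F1) we have $\|u\|\le1$, and $u^0$ is $u$ or $0$ according as $x$ is
regular or singular. The same is then true of $Iu$. This gives (P2) and half of
(P1). The other half follows by considering $I^{-1}$.

Conversely, let $I$ be perfect. We have
$If(y)=\sum_x f(x)\widehat I(x,y)/|\Cen_G(x)|$, where $x$ runs over class
representatives. If $y$ is singular, only singular $x$ contribute. Hence
$\sn{If}\le\sn{f}$, and equality holds by symmetry.
\end{proof}

\begin{corollary}\label{cor:ind}
Let $I:\C\Irr(B)\to\C\Irr(B')$ be a signed bijection, and let
$I_j:\C\Irr(B_j)\to\C\Irr(B'_j)$ be a finite family of Brou\'e isometries.
Suppose that there are linear maps $r_j:\C\Irr(B)\to\C\Irr(B_j)$ and
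$r'_j:\C\Irr(B')\to\C\Irr(B'_j)$ such that $r'_jI=I_jr_j$ and
\[
\sn{f}=\max_j\|r_jf\|,\qquad \sn{f'}=\max_j\|r'_jf'\|
\]
for all $f\in\C\Irr(B)$ and $f'\in\C\Irr(B')$. Then $I$ is perfect.
\end{corollary}

\begin{proof}
We have $\sn{If}=\max_j\|I_jr_jf\|=\max_j\|r_jf\|=\sn{f}$.
\end{proof}

\begin{remark}
The general theorem on MN-structures \cite[Theorem 2.20]{BG} follows in the
same way, without its hypothesis (iii). In the notation used there,
$\sn{f}=\max_{\la\ne\{1\}}\|(r^\la f)^0\|$. The maps $I_\la$ intertwine the
$r^\la$ and satisfy the hypothesis of Lemma~\ref{lem:reg}, so this maximum is
preserved. We shall not need this.
\end{remark}

\subsection{Subgroups of index two}\label{sub:two}
Let $H$ be a subgroup of index $2$ in $G$, and let $\e$ be the linear character
with kernel $H$. Suppose that $\e B=B$, and let $b$ be the union of the blocks
of $H$ covered by $B$. Write $\Res$ for restriction to $H$. If
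$\chi\in\Irr(B)$ and $\chi\ne\e\chi$, then $\Res\chi=\Res\e\chi$ is
irreducible. If $\chi=\e\chi$, then $\Res\chi=\chi^++\chi^-$, and we put
$\Delta_\chi=\chi^+-\chi^-$. This accounts for all of $\Irr(b)$. Thus every
$f\in\C\Irr(b)$ can be written as
\begin{equation}\label{eq:FD}
f=\Res F+D,\qquad F=\e F\in\C\Irr(B),\quad D\in\mathcal D,
\end{equation}
where $\mathcal D$ is the span of the $\Delta_\chi$.

Let $H'$, $\e'$, $b'$ be similar data for $G'$ and $B'$, and let $I$ be a
signed bijection with $I(\e f)=\e'If$. We define a signed bijection
$J:\C\Irr(b)\to\C\Irr(b')$ as follows. If $\chi\ne\e\chi$, put
$J(\Res\chi)=\Res I\chi$. If $\chi=\e\chi$ and $I\chi=\eta\chi'$ with
$\eta=\pm1$ and $\chi'$ irreducible, send $\chi^+$ and $\chi^-$ to
$\eta\chi'^+$ and $\eta\chi'^-$, in either order. We call any such $J$ a
\emph{descent} of $I$. It satisfies $J\circ\Res=\Res\circ I$ and
$J\Delta_\chi=\pm\Delta_{\chi'}$.

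\begin{proposition}\label{prop:two}
Let $J$ be a descent of a Brou\'e isometry $I$. Suppose that
$\sn{JD}=\sn{D}$ for all $D\in\mathcal D$ and, if $p=2$, that these numbers are
all zero. Then $J$ is perfect.
\end{proposition}

\begin{proof}
In \eqref{eq:FD}, $F$ vanishes outside $H$, so $\sn{\Res F}=\sn{F}$. Hence
$\sn{f}=\max(\sn{F},\sn{D})$. This is clear if $p=2$. If $p$ is odd, it is
\eqref{eq:split}, with $\tau$ the conjugation by an element of $G\setminus H$.
The same formula applies to $Jf=\Res IF+JD$, and we conclude by
Theorem~\ref{th:crit}.
\end{proof}

\section{Alternating groups}\label{sec:alt}

\subsection{Notation}\label{sub:part}
Let $\chi_\la$ be the character of $\Sym_n$ labeled by the partition $\la$, and
let $\e$ be the sign character. Then $\e\chi_\la=\chi_{\la^*}$, where $\la^*$
is the conjugate of $\la$. A partition is determined by its $p$-core and its
$p$-quotient $\la^{(p)}=(\la^1,\dots,\la^p)$, and these can be chosen freely.
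Conjugation replaces the core by its conjugate and the quotient by
$((\la^p)^*,\dots,(\la^1)^*)$ \cite[\S3]{Olsson}.

Let $E_{\ga,w}$ be the set of partitions with core $\ga$ and quotient of size
$w$. It labels a block $B_{\ga,w}$ of $\Sym_{|\ga|+pw}$, of weight $w$
\cite[6.1.21]{JK}. Given a second core $\ga'$, let
$\Psi:E_{\ga,w}\to E_{\ga',w}$ be the bijection which preserves the quotient.

Write $L(h)$ for the leg length of a hook $h$. We use the following result of
Morris and Olsson \cite[2.2, 2.3, 3.1, 3.4]{MO}. If $p$-hooks $h_1,\dots,h_w$
are removed in turn from $\la$ to reach its core, then the sign
$\delta(\la)=(-1)^{\sum L(h_i)}$ depends only on $\la$. The $kp$-hooks $c$ of
$\la$ correspond bijectively to the $k$-hooks $h$ of the components of
$\la^{(p)}$, compatibly with removal, and
$(-1)^{L(c)}=\delta(\la)\delta(\la\setminus c)(-1)^{L(h)}$.

Since a $p$-hook and its conjugate have leg lengths adding up to $p-1$, we have
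\begin{equation}\label{eq:conj}
\delta(\la^*)=(-1)^{(p-1)w}\delta(\la).
\end{equation}

\subsection{$p$-blocks of $\Alt_n$}
For $w>0$, the block $B_{\ga,w}$ covers a single block $b_{\ga,w}$ of $\Alt_n$
(see \cite{Olsson}). If $\la\ne\la^*$, put $\rho_\la=\Res\chi_\la$. If
$\la=\la^*$, write $\Res\chi_\la=\rho_\la^++\rho_\la^-$ and
$\Delta_\la=\rho_\la^+-\rho_\la^-$. In this case let $a(\la)$ be the partition
formed by the diagonal hook lengths of $\la$, which are odd and distinct.

Write $\Pi(\pi)$ for the product of the parts of a partition $\pi$. By a
formula of Frobenius \cite[2.5.13]{JK}, $\Delta_\la$ vanishes outside the
elements of cycle type $a(\la)$, and its values on those elements are of the
form $\pm\sqrt{\pm\Pi(a(\la))}$. Different $\la$ give different $a(\la)$.

For odd $p$, put $p^*=(p+1)/2$. The next lemma is known \cite[3.4]{BGalt}.

\begin{lemma}\label{lem:diag}
Let $p$ be odd and $\la=\la^*$. The parts of $a(\la)$ divisible by $p$ are the
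parts of $p\cdot a(\la^{p^*})$.
\end{lemma}

\begin{proof}
Put $X(\la)=\{\la_i-i+\frac12 : i\ge1\}$. As $\la=\la^*$, this set contains
exactly one of $x$, $-x$ for each $x\in\Z+\frac12$, and the parts of $a(\la)$
are the numbers $2x$ with $0<x\in X(\la)$. The set
$Y=\{y\in\Z+\frac12 : py\in X(\la)\}$ is the middle runner of the abacus, so it
is a translate of $X(\la^{p^*})$. It contains exactly one of $y$, $-y$ for each
$y$, so it has as many positive elements as negative gaps. Hence the
translation is zero and $Y=X(\la^{p^*})$.
\end{proof}

\subsection{Brou\'e perfect isometries}
We first recover Enguehard's theorem.

\begin{theorem}\label{th:sym}
For any $p$-cores $\ga$, $\ga'$ and any $w\ge0$, the map
$I:\chi_\la\mapsto\delta(\la)\delta(\Psi\la)\chi_{\Psi\la}$ is a Brou\'e
isometry from $B_{\ga,w}$ to $B_{\ga',w}$.
\end{theorem}

\begin{proof}
We use induction on $w$. Put $n=|\ga|+pw$. For $kp\le n$ and
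$x\in\Sym_{n-kp}$, let $r_kf(x)=f(xc)$, where $c$ is a $kp$-cycle on the
remaining points. By the Murnaghan--Nakayama rule \cite[2.4.7]{JK} and
\S\ref{sub:part},
\begin{equation}\label{eq:MN}
r_k\bigl(\delta(\la)\chi_\la\bigr)=\sum_h(-1)^{L(h)}\,\delta(\mu)\chi_\mu .
\end{equation}
Here $h$ runs over the $k$-hooks of $\la^{(p)}$, and $\mu$ has core $\ga$ and
quotient $\la^{(p)}\setminus h$. The coefficients depend only on the quotients.
So $r_k$ vanishes on $\C\Irr(B_{\ga,w})$ for $k>w$, and $r_kI=Ir_k$ for
$1\le k\le w$. A permutation is singular if and only if it has a cycle of
length divisible by $p$, so $\sn{f}=\max_{1\le k\le w}\|r_kf\|$. Now apply
Corollary~\ref{cor:ind}.
\end{proof}

\begin{theorem}\label{th:alt}
Let $w>0$, and let $\ga$, $\ga'$ be $p$-cores which are both self-conjugate or
both not self-conjugate (all $2$-cores are self-conjugate). For any signs
$\eta_\la$, the formulas
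\[
J\rho_\la=\delta(\la)\delta(\Psi\la)\rho_{\Psi\la}\quad(\la\ne\la^*),\qquad
J\rho_\la^{\pm}=\delta(\la)\delta(\Psi\la)\rho_{\Psi\la}^{\pm\eta_\la}
\quad(\la=\la^*),
\]
where $\la\in E_{\ga,w}$, define a Brou\'e isometry from $b_{\ga,w}$ to
$b_{\ga',w}$.
\end{theorem}

The choice $\eta_\la=\delta(\la)\delta(\Psi\la)$ gives
\cite[Theorems 3.9--3.11]{BG}.

\begin{proof}
Theorem~\ref{th:sym} gives a Brou\'e isometry $I$ from
$B_{\ga,w}\cup B_{\ga^*,w}$ to $B_{\ga',w}\cup B_{\ga'^*,w}$. (If
$\ga\ne\ga^*$, it is the direct sum of two such isometries.) We have
$\Psi(\la^*)=(\Psi\la)^*$, so $I$ commutes with $\e$ by \eqref{eq:conj}, and
$J$ is a descent of $I$.

Let $D=\sum c_\la\Delta_\la$. If $p=2$, the supports of the $\Delta_\la$
consist of regular elements, so $\sn{D}=\sn{JD}=0$. If $p$ is odd, then
Lemma~\ref{lem:diag} and the disjointness of these supports give
\begin{equation}\label{eq:altD}
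\sn{D}=\max_{\la^{p^*}\ne\emptyset}
|c_\la|_p\,\bigl|\Pi(p\cdot a(\la^{p^*}))\bigr|_p^{1/2}.
\end{equation}
As $J\Delta_\la=\pm\Delta_{\Psi\la}$ and $\Psi$ preserves quotients,
$\sn{JD}=\sn{D}$. In both cases Proposition~\ref{prop:two} applies.
\end{proof}

\section{Double covers of the symmetric and alternating groups}\label{sec:spin}

In this section $p$ is odd. Let $\tSym_n$ be Schur's double cover of $\Sym_n$,
with central involution $z$, and let $\tAlt_n$ be the preimage of $\Alt_n$. We
put $\tSym_0=\tSym_1=\langle z\rangle$, and we consider $\tAlt_n$ only for
$n\ge2$. The \emph{type} of an element is the cycle type of its image in
$\Sym_n$. An element is singular if and only if its type has a part divisible
by $p$.

\subsection{Spin characters}\label{sub:schur}
Let $\mathcal O_n$ be the set of partitions of $n$ into odd parts. A \emph{bar
partition} $\la$ is a partition into distinct parts, and its sign is
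$\sigma(\la)=(-1)^{|\la|-\ell(\la)}$, where $\ell(\la)$ is the number of parts.
For $\pi\in\mathcal O_n$, let $t_\pi$ be Schur's representative of type $\pi$.
Every element of that type is $\tSym_n$-conjugate to $t_\pi$ or to $zt_\pi$.
The spin characters, that is, the irreducible characters with
$\chi(z)=-\chi(1)$, are labeled by the bar partitions $\la$ of $n$ as follows
\cite{Schur}, \cite[Chapter 8]{HH}.

\begin{itemize}
\item If $\sigma(\la)=1$, then $\la$ labels one character $\xi_\la$ of
$\tSym_n$, which vanishes outside the types in $\mathcal O_n$. Its restriction
to $\tAlt_n$ is a sum $\zeta_\la^++\zeta_\la^-$ of two conjugate irreducible
characters. The difference $\zeta_\la^+-\zeta_\la^-$ vanishes outside type
$\la$. On type $\la$, its values are roots of unity times $\sqrt{\Pi(\la)}$,
where $\Pi(\la)$ is the product of the parts.
\item If $\sigma(\la)=-1$, then $\la$ labels two characters $\xi_\la^+$ and
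$\xi_\la^-=\e\xi_\la^+$ of $\tSym_n$, where $\e$ is the sign character. They
have the same irreducible restriction $\zeta_\la$ to $\tAlt_n$. They vanish
outside type $\la$ and the types in $\mathcal O_n$. On type $\la$, their values
are roots of unity times $\sqrt{\Pi(\la)/2}$.
\end{itemize}

We restate this uniformly. Define a function $\phi_\la$ on $\mathcal O_n$ by
\[
\phi_\la(\pi)=\xi_\la(t_\pi)\ \text{ if }\sigma(\la)=1,\qquad
\phi_\la(\pi)=\sqrt2\,\xi^\pm_\la(t_\pi)\ \text{ if }\sigma(\la)=-1 .
\]
Let $G$ be $\tSym_n$ or $\tAlt_n$, and put $s(G)=1$ or $-1$ accordingly. Let
$\tau$ be multiplication by $\e$ in the first case, and conjugation by an
element of $\tSym_n\setminus\tAlt_n$ in the second. If $s(G)\sigma(\la)=1$,
then $\la$ labels one character $X_\la$ of $G$, fixed by $\tau$, and we put
$\Sigma_\la=X_\la$. Otherwise $\la$ labels two characters $X_\la^\pm$,
exchanged by $\tau$, and we put
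\[
\Sigma_\la=(X_\la^++X_\la^-)/\sqrt2,\qquad \Delta_\la=X_\la^+-X_\la^- .
\]
Thus $\tau\Sigma_\la=\Sigma_\la$ and $\tau\Delta_\la=-\Delta_\la$. Schur's
results now read as follows.
\begin{itemize}
\item[(S1)] $\Sigma_\la$ vanishes outside the types in $\mathcal O_n$. If $x$
has type $\pi\in\mathcal O_n$, then $\Sigma_\la(x)=u(x)\phi_\la(\pi)$, where
$u(x)\in\{\pm1,\pm1/\sqrt2\}$ does not depend on $\la$.
\item[(S2)] $\Delta_\la$ vanishes outside type $\la$, and
$|\Delta_\la(x)|_p=|\Pi(\la)|_p^{1/2}$ for $x$ of type $\la$.
\end{itemize}
Note that $|u(x)|_p=1$. Also, the $\phi_\la$ are linearly independent, because
the $\Sigma_\la$ are.

\subsection{Bar partitions and spin blocks}\label{sub:bar}
We refer to \cite[\S4]{Olsson} for bars and their leg lengths $L$. A bar
partition $\la$ is determined by its $\bar p$-core $\ga$ and its
$\bar p$-quotient $\la^{(\bar p)}=(\la^0,\la^1,\dots,\la^{(p-1)/2})$. Here
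$\la^0$ is a bar partition, the other $\la^i$ are partitions, and the core and
quotient can be chosen freely. The parts of $\la$ divisible by $p$ are the
parts of $p\cdot\la^0$. If $w=\sum|\la^i|$, then $|\la|=|\ga|+pw$ and
\begin{equation}\label{eq:sigma}
\sigma(\la)=\sigma(\ga)(-1)^{w-\ell(\la^0)} .
\end{equation}

In this section, $E_{\ga,w}$ is the set of bar partitions with $\bar p$-core
$\ga$ and quotient of size $w$, and $\Psi:E_{\ga,w}\to E_{\ga',w}$ is the
bijection which preserves the $\bar p$-quotient. Let $n=|\ga|+pw$, and let
$B_{\ga,w}(G)$ be the set of spin characters of $G$ labeled by $E_{\ga,w}$. If
$w>0$, it is a block, of weight $w$ and sign $\sigma(\ga)$. If $w=0$, it
consists of one or two blocks of defect zero \cite{Humphreys}, \cite{Cabanes}.

Let $k$ be odd. A $k$-bar of $\la^{(\bar p)}$ is a $k$-bar of $\la^0$ or a
$k$-hook of some other $\la^i$. The $kp$-bars $c$ of $\la$ correspond
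bijectively to the $k$-bars $h$ of $\la^{(\bar p)}$, compatibly with removal
\cite[Theorem 4.3]{Olsson}. The $\bar p$-sign $\bar\delta$ of Morris and Olsson
\cite[2.5, 2.6, 3.8]{MO} satisfies
\begin{equation}\label{eq:barsign}
(-1)^{L(c)}=\bar\delta(\la)\,\bar\delta(\la\setminus c)\,(-1)^{L(h)} .
\end{equation}

\subsection{Morris' recursion formula}
Let $q$ be odd and $\pi\in\mathcal O_{n-q}$, and write $\xi_\la=\xi_\la^+$ when
$\sigma(\la)=-1$. Morris' formula \cite{Morris}, \cite[Chapter 10]{HH} is
\[
\xi_\la(t_{\pi\cup(q)})=\sum_c(-1)^{L(c)}\,2^{m(c)}\,\xi_{\la\setminus c}(t_\pi).
\]
Here $c$ runs over the $q$-bars of $\la$. The exponent $m(c)$ is $1$ if
$\sigma(\la)=1$ and $\sigma(\la\setminus c)=-1$, and is $0$ otherwise.

Let $V_{\ga,w}$ be the span of the $\phi_\la$, $\la\in E_{\ga,w}$. For
$\phi\in V_{\ga,w}$ and odd $k$ with $kp\le n$, put
$r_k\phi(\pi)=\phi(\pi\cup(kp))$. Define
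\[
T:V_{\ga,w}\to V_{\ga',w},\qquad
\bar\delta(\la)\phi_\la\mapsto\bar\delta(\Psi\la)\phi_{\Psi\la}.
\]

\begin{lemma}\label{lem:morris}
If $k>w$, then $r_k$ vanishes on $V_{\ga,w}$. If $k\le w$, then $r_k$ maps
$V_{\ga,w}$ into $V_{\ga,w-k}$, and $r_kT=Tr_k$.
\end{lemma}

\begin{proof}
By Morris' formula, the definition of $\phi_\la$ and \eqref{eq:barsign},
\[
r_k\bigl(\bar\delta(\la)\phi_\la\bigr)
=\sum_h(-1)^{L(h)}\,\kappa(\la,\mu)\,\bar\delta(\mu)\phi_\mu .
\]
Here $h$ runs over the $k$-bars of $\la^{(\bar p)}$, and $\mu$ has core $\ga$
and quotient $\la^{(\bar p)}\setminus h$. The factor $\kappa(\la,\mu)$ is $1$
if $\sigma(\la)=\sigma(\mu)$, and is $\sqrt2$ in both of the other cases. By
\eqref{eq:sigma}, $\sigma(\la)\sigma(\mu)$ depends only on the two quotients.
Hence so does every coefficient in the sum.
\end{proof}

\subsection{Brou\'e perfect isometries}
Let $\ga$, $\ga'$ be $\bar p$-cores and $w\ge0$. Put $n=|\ga|+pw$ and
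$m=|\ga'|+pw$. Let $G\in\{\tSym_n,\tAlt_n\}$ and $G'\in\{\tSym_m,\tAlt_m\}$
satisfy
\begin{equation}\label{eq:cross}
s(G)\sigma(\ga)=s(G')\sigma(\ga').
\end{equation}
Thus the groups are of the same kind if the signs agree, and of different kinds
if they do not. By \eqref{eq:sigma}, each $\la\in E_{\ga,w}$ labels as many
characters of $G$ as $\Psi\la$ does of $G'$. We denote the latter characters by
the letter $Y$.

\begin{theorem}\label{th:spin}
Assume \eqref{eq:cross}. For any signs $\eta_\la$, the formulas
\[
IX_\la=\bar\delta(\la)\bar\delta(\Psi\la)\,Y_{\Psi\la},\qquad
IX_\la^{\pm}=\bar\delta(\la)\bar\delta(\Psi\la)\,Y_{\Psi\la}^{\pm\eta_\la}
\]
define a Brou\'e isometry from $B_{\ga,w}(G)$ to $B_{\ga',w}(G')$.
\end{theorem}

The choice $\eta_\la=\bar\delta(\la)\bar\delta(\Psi\la)$ gives
\cite[Theorem 4.21 and Corollary 4.22]{BG}.

\begin{proof}
We use induction on $w$, for all $G$ and $G'$ at once. We have
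\begin{equation}\label{eq:ISigma}
I\Sigma_\la=\bar\delta(\la)\bar\delta(\Psi\la)\Sigma_{\Psi\la},\qquad
I\Delta_\la=\pm\Delta_{\Psi\la}.
\end{equation}

First, $T:V_{\ga,v}\to V_{\ga',v}$ preserves $\|\cdot\|$ for each $v<w$. To see
this, apply the theorem in weight $v$ to the groups $G_1$ and $G_1'$ with
$s(G_1)=\sigma(\ga)$ and $s(G_1')=\sigma(\ga')$. These are allowed, since a
core of sign $-1$ has size at least $2$. By Theorem~\ref{th:crit}, the
resulting isometry preserves $\|\cdot\|$. By (S1),
$\|\sum a_\la\Sigma_\la\|=\|\sum a_\la\phi_\la\|$, and the claim follows from
\eqref{eq:ISigma}.

Now write $f\in\C\Irr(B_{\ga,w}(G))$ as
$f=\sum a_\la\Sigma_\la+\sum c_\la\Delta_\la$, and put
$\phi=\sum a_\la\phi_\la$. By \eqref{eq:split}, $\sn{f}$ is the larger of the
seminorms of the two sums. A singular type in $\mathcal O_n$ has a part $kp$
with $k$ odd. The $\Delta_\la$ have disjoint supports, and the support of
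$\Delta_\la$ consists of singular or of regular elements according as
$\la^0\ne\emptyset$ or $\la^0=\emptyset$. So (S1), (S2) and
Lemma~\ref{lem:morris} give
\[
\sn{f}=\max\Bigl(\ \max_{k\le w,\ k\text{ odd}}\|r_k\phi\|,\ \
\max_{\la^0\ne\emptyset}|c_\la|_p\,|\Pi(p\cdot\la^0)|_p^{1/2}\Bigr).
\]
The same formula holds in $G'$. By \eqref{eq:ISigma}, passing from $f$ to $If$
replaces $\phi$ by $T\phi$, and the coefficient of $\Delta_{\Psi\la}$ in $If$
is $\pm c_\la$. The first term is unchanged, because
$\|r_kT\phi\|=\|Tr_k\phi\|=\|r_k\phi\|$. The second is unchanged, because
$(\Psi\la)^0=\la^0$. Thus $\sn{If}=\sn{f}$, and $I$ is perfect by
Theorem~\ref{th:crit}.
\end{proof}

\section{Other families}\label{sec:other}

\subsection{Notation}
We return to the notation of Section~\ref{sec:alt}. Let $U$ be a finite group
with $\Irr(U)=\{\psi_1,\dots,\psi_d\}$. The irreducible characters
$\theta_{\mm}$ of $U\wr\Sym_n$ are labeled by the $d$-tuples of partitions
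$\mm=(\mu_1,\dots,\mu_d)$ of total size $n$. An element is determined up to
conjugacy by the lengths of its cycles and the classes of their cycle products
\cite[Chapter 4]{JK}. It is singular if and only if some cycle has length
divisible by $p$ or has a singular product.

For $g\in U$ and $x\in U\wr\Sym_{n-q}$, put $r_{q,g}f(x)=f(xc)$, where $c$ is a
$q$-cycle on the remaining points with cycle product $g$. By
\cite[Theorem 4.4]{Pfeiffer},
\begin{equation}\label{eq:MNwr}
r_{q,g}\theta_{\mm}=\sum_{i=1}^d\psi_i(g)\sum_h(-1)^{L(h)}\theta_{\mm\setminus h},
\end{equation}
where $h$ runs over the $q$-hooks of $\mu_i$.

\subsection{Isometries between blocks of $G(d,1,n)$}
Let $U=\Z_d$ with $p\nmid d$, so that $U\wr\Sym_n=G(d,1,n)$. The block of
$\theta_{\mm}$ is determined by the tuple of cores and the tuple of weights of
the $\mu_i$, which are called its core and its weight \cite{Osima}. Given two
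tuples of cores, define $\Psi$ componentwise, and put
$\delta(\mm)=\prod_i\delta(\mu_i)$.

\begin{theorem}\label{th:wr}
Let $p\nmid d$. For any two blocks of $G(d,1,n)$ and $G(d,1,m)$ with the same
weight, $I:\theta_{\mm}\mapsto\delta(\mm)\delta(\Psi\mm)\theta_{\Psi\mm}$ is a
Brou\'e isometry. For $d=2$, this covers the Weyl groups of type $B$ at odd
primes.
\end{theorem}

This is \cite[Theorem 5.4 and Corollary 5.6]{BG}.

\begin{proof}
On each side, take the union of the blocks with the given core and with weights
adding up to $w$. By \eqref{eq:MNwr} and \S\ref{sub:part}, the matrix of
$r_{kp,g}$ in the bases $\delta(\mm)\theta_{\mm}$ depends only on the quotients
of the $\mu_i$, and it is zero for $k>w$. So $r_{kp,g}I=Ir_{kp,g}$. As
$p\nmid d$, we have $\sn{f}=\max\|r_{kp,g}f\|$, where $1\le k\le w$ and
$g\in U$. By Corollary~\ref{cor:ind} and induction on $w$, the map $I$ is
perfect on these unions. By Theorem~\ref{th:crit}, so is its restriction to
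each block.
\end{proof}

\subsection{Isometries between blocks of Weyl groups of type $D$}
Let $p$ be odd and $n\ge1$. The Weyl group of type $D_n$ is the kernel of a
linear character $\e$ of $\Z_2\wr\Sym_n$, and
$\e\theta_{(\mu_1,\mu_2)}=\theta_{(\mu_2,\mu_1)}$. So a block with core
$(\ga_1,\ga_2)$ and weight $(w_1,w_2)$ is $\e$-stable if and only if
$\ga_1=\ga_2$ and $w_1=w_2$.

For a partition $\mu$ of $n/2$, write
$\Res\theta_{(\mu,\mu)}=\theta_\mu^++\theta_\mu^-$ and
$\Delta_\mu=\theta_\mu^+-\theta_\mu^-$. The labels can be chosen so that the
following holds \cite[Theorem 5.1]{Pfeiffer}. We have $\Delta_\mu(x)=0$ unless
all cycles of $x$ have trivial product and their lengths form a partition
$2\cdot\pi$. In that case
\begin{equation}\label{eq:typeD}
\Delta_\mu(x)=\pm2^{\ell(\pi)}\chi_\mu(\pi),
\end{equation}
with a sign that depends only on $x$.

\begin{theorem}\label{th:D}
Let $p$ be odd. Let $B$ and $B'$ be blocks of Weyl groups of type $B$ with the
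same weight, and suppose that both are $\e$-stable or that neither is. Let $I$
be as in Theorem~\ref{th:wr}. Then
\[
J(\Res\theta_{(\mu_1,\mu_2)})=\Res I\theta_{(\mu_1,\mu_2)},\qquad
J\theta_\mu^{\pm}=\theta_{\Psi\mu}^{\pm\delta(\mu)\delta(\Psi\mu)}
\]
defines a Brou\'e isometry between the blocks of type $D$ covered by $B$ and
$B'$.
\end{theorem}

This contains \cite[Theorems 5.7 and 5.8]{BG}.

\begin{proof}
Theorem~\ref{th:wr} gives a Brou\'e isometry from $B\cup\e B$ to $B'\cup\e B'$
which commutes with $\e$, and $J$ is a descent of it. In the non-stable case
$\mathcal D=0$. In the stable case, \eqref{eq:typeD} gives
$\sn{\sum c_\mu\Delta_\mu}=\sn{\sum c_\mu\chi_\mu}$, and
$J\Delta_\mu=\delta(\mu)\delta(\Psi\mu)\Delta_{\Psi\mu}$. By
Theorems~\ref{th:sym} and~\ref{th:crit}, $J$ preserves $\sn{\cdot}$ on
$\mathcal D$. Now apply Proposition~\ref{prop:two}.
\end{proof}

\subsection{Isometries between symmetric groups and wreath products}
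A signed bijection $I$ is a \emph{generalized perfect isometry} with respect to
$C$ and $C'$ if $I\circ\res_C=\res_{C'}\circ I$ (compare \cite{KOR}). For a
$p$-tuple of partitions $\mm$, we define $\widetilde\theta_{\mm}$ in two cases.
\begin{itemize}
\item[(a)] Let $U=\Z_p$ and $g=1$. Put $\widetilde\theta_{\mm}=\theta_{\mm}$.
\item[(b)] Let $U=\Z_p\rtimes\Z_{p-1}$, and let $g$ have order $p$. Number
$\Irr(U)$ so that $\psi_{p^*}(g)=-1$ and $\psi_i(g)=1$ for $i\ne p^*$, where
$p^*=2$ if $p=2$. Put
$\widetilde\theta_{\mm}=(-1)^{|\mu_{p^*}|}\theta_{\widetilde{\mm}}$, where
$\widetilde{\mm}$ is obtained from $\mm$ by conjugating $\mu_{p^*}$.
\end{itemize}
Let $C'$ be the set of elements of $U\wr\Sym_w$ with no cycle product conjugate
to $g$.

\begin{theorem}\label{th:local}
In both cases, $I:\chi_\la\mapsto\delta(\la)\widetilde\theta_{\la^{(p)}}$ is a
generalized perfect isometry from $B_{\ga,w}$ to $\Irr(U\wr\Sym_w)$, with
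respect to the regular elements and $C'$. In case {\rm(b)}, it is a Brou\'e
isometry if $w<p$.
\end{theorem}

This is \cite[Theorem 5.1, Corollary 5.2 and Theorem 5.3]{BG}.

\begin{proof}
By \eqref{eq:MNwr}, we have
$r_{k,g}\widetilde\theta_{\mm}=\sum_h(-1)^{L(h)}\widetilde\theta_{\mm\setminus h}$,
summed over all $k$-hooks of $\mm$. Indeed, in case (b), a hook $h$ of
$\mu_{p^*}$ contributes the sign $(-1)^k\cdot(-1)\cdot(-1)^{k-1-L(h)}$.
Comparing with \eqref{eq:MN}, we get $r_{k,g}I=Ir_k$ for $1\le k\le w$. The
common kernel of the $r_k$ consists of the functions vanishing on singular
elements, and that of the $r_{k,g}$ consists of the functions vanishing outside
$C'$. So Lemma~\ref{lem:reg} gives the first claim. In case (b) with $w<p$, the
set $C'$ is the set of regular elements. The second claim then follows from
Corollary~\ref{cor:ind} by induction on $w$.
\end{proof}

\subsection{Isometries between alternating groups and wreath products}
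Keep case (b), with $p$ odd and $w>0$. View $U\wr\Sym_w$ as a subgroup of
$\Sym_{pw}$, let $\e$ be the sign character, and let $H$ be its kernel on this
subgroup. Number $\Irr(U)$ so that, in addition, $\psi_{p+1-i}=\e\psi_i$.

We use the following facts from \cite[4D--4H]{FH}. We have
$\e\theta_{\mm}=\theta_{\mm^*}$, where $\mm^*=(\mu_p^*,\dots,\mu_1^*)$. Let
$\mm=\mm^*$, let $\Delta_{\mm}$ be the difference of the two constituents of
$\Res\theta_{\mm}$, and put $e(\mm)=\ell(a(\mu_{p^*}))$. If
$\Delta_{\mm}(x)\ne0$, then exactly $e(\mm)$ cycles of $x$ have product
conjugate to $g$, no cycle has trivial product, and
$\Delta_{\mm}(x)\in p^{e(\mm)/2}\R$.

If $\ga=\ga^*$, then the map $I$ of Theorem~\ref{th:local}(b) commutes with
$\e$, by \eqref{eq:conj}.

\begin{theorem}\label{th:FH}
Let $p$ be odd, $\ga=\ga^*$ and $w>0$. Every descent $J$ of $I$ is a
generalized perfect isometry from $b_{\ga,w}$ to $\Irr(H)$, with respect to the
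regular elements and $C'\cap H$. It is a Brou\'e isometry if $w<p$.
\end{theorem}

This contains \cite[Theorem 5.12 and Corollary 5.13]{BG}.

\begin{proof}
Since $J\circ\Res=\Res\circ I$, the relation required for the first claim holds
on the terms $\Res F$ of \eqref{eq:FD}. Let $\la=\la^*$ and $\mm=\la^{(p)}$, so
that $J\Delta_\la=\pm\Delta_{\mm}$. If $e(\mm)=0$, then $\Delta_\la$ is
supported on regular elements by Lemma~\ref{lem:diag}, and $\Delta_{\mm}$ is
supported on $C'$. If $e(\mm)>0$, both are supported on the complements of
these sets. This proves the first claim.

Let $w<p$. By \eqref{eq:altD} and Proposition~\ref{prop:two}, it suffices to
show that every $D=\sum c_{\mm}\Delta_{\mm}$ satisfies
\[
\sn{D}=\max_{e(\mm)>0}|c_{\mm}|_p\,|p|_p^{e(\mm)/2}.
\]
The inequality $\le$ follows from the facts quoted above. For the other, let
$e=e(\mm)>0$. An element in the support of $\Delta_{\mm}$ is singular, and
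since $w<p$ the order of its centralizer has $p$-part $p^e$. Summing over class
representatives,
\[
2c_{\mm}=\langle D,\Delta_{\mm}\rangle
=\sum_x\frac{D(x)\Delta_{\mm}(x^{-1})}{|\Cen_H(x)|}.
\]
Hence $|c_{\mm}|_p\le\sn{D}\,|p|_p^{-e/2}$, as required.
\end{proof}

\end{document}
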